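# The Petridis–Shparlinski trilinear bound from two determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the bound $O(p^{1/4}X^{3/4}Y^{3/4}Z^{7/8})$ of Petridis and Shparlinski for weighted trilinear exponential sums over $\mathbb F_p$. The proof covers the full range of the theorem and gives the constant $\sqrt3$. It uses no incidence theorem and no algebraic geometry. Its main step counts the roots of two polynomials in one variable: a Wronskian and a Vandermonde-type determinant.

## 1. Introduction

Let $p$ be a prime and let $e_p(u)=\exp(2\pi i u/p)$. Let $\mathcal X,\mathcal Y,\mathcal Z$ be nonempty subsets of $\mathbb F_p^*$ of sizes $X,Y,Z$. For complex weights with $|\alpha_x|,|\beta_y|,|\gamma_z|\le1$, put
$$
S=\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}\sum_{z\in\mathcal Z}\alpha_x\beta_y\gamma_z\,e_p(xyz).
$$

**Theorem 1.** *If $X\ge Y\ge Z$, then*
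$$
|S|\le\sqrt3\;p^{1/4}X^{3/4}Y^{3/4}Z^{7/8}.
$$

With an unspecified constant, this is the main theorem of Petridis and Shparlinski [12, Theorem 1.1]. It improved the bound $(XYZ)^{13/16}p^{5/18+o(1)}$ of Bourgain and Garaev [3]. For later bounds on related trilinear sums, see [9, 10].

### Previous proofs

The Cauchy–Schwarz inequality reduces Theorem 1 to the estimate
$$
\#\{z_1(y_1-y_2)=z_2(y_3-y_4):\ y_i\in\mathcal Y,\ z_i\in\mathcal Z\}\ll Y^3Z^{3/2}
\tag{1}
$$
for $Y\sqrt Z\le p$. All the difficulty lies in (1), and two routes to it are known.

*Points and planes.* In [12], estimate (1) comes from work of Aksoy Yazici, Murphy, Rudnev and Shkredov [1], which applies Rudnev's point–plane theorem [13]. De Zeeuw [4] shortened Rudnev's proof. Both proofs rest on the theory of ruled surfaces, as used by Guth and Katz [6] and Kollár [7].

*Points and lines.* In 2026 Lewko [8] and, independently, Miao and Xie [11] proved the Szemerédi–Trotter theorem over $\mathbb F_p$. Yu [14] compares the two proofs. Applying this theorem to the dyadic level sets of the number of representations $\lambda=z(y-y')$ gives (1). This is the simplest earlier route that I know. Both proofs construct an auxiliary polynomial, split it into irreducible factors, and show that its non-exceptional part is coprime to a derivative. They then apply a form of Bézout's theorem and count the exceptional incidences separately.

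### What is new

The contribution of this paper is a direct proof of (1), through Proposition 2 below. The exponents in Theorem 1 are those of [12].

We write down an explicit determinant in one variable to which each rich line of a grid contributes a zero of *quadratic* order. Its degree therefore bounds a second moment directly, and a single choice of parameter gives (1). A Wronskian shows that the determinant can be chosen nonzero.

This removes the irreducible factorisation, the coprimality argument, Bézout's theorem and the dyadic summation. What remains is linear algebra and the fact that a nonzero polynomial in one variable has no more roots than its degree. The saving comes from the Cartesian product structure, and we do not reprove the general incidence theorems.

Several ideas are borrowed.

- The reduction to (1) is that of [12].
- Treating the slope as a separate variable of small degree comes from [8, 11]. The row reduction in Step 3 is a dual form of Lewko's local multiplicity count.
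- Using a determinant in place of an auxiliary polynomial follows the method of Bombieri and Pila [2] and Laurent's interpolation determinants.
- Bounding multiplicities by a Wronskian is classical in Diophantine approximation. See [5] for a use over finite fields.

## 2. Lines through a grid

Write $x_+=\max(x,0)$.

**Proposition 2.** *Let $A,B\subseteq\mathbb F_p$, and let $h$ be an integer with $1\le h\le\min(|A|,|B|)$ and $|A||B|\le hp$. One can delete at most $(h-1)(|A|+|B|)$ points from $A\times B$ so that*
$$
\sum_{\lambda,c\in\mathbb F_p}\bigl(k(\lambda,c)-h\bigr)_+^2\le\frac{|A|^2|B|^2}{h},
$$
*where $k(\lambda,c)$ is the number of remaining points $(a,b)$ on the line $b+\lambda a=c$.*

For $h=1$ this follows by counting the roots of the Vandermonde determinant of the polynomials $b+ta\in\mathbb F_p[t]$. In general we use about $h$ times fewer powers of $b+ta$, and make up the missing columns with powers of $a$. This divides the degree by about $h$.

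*Proof.* Put
$$
Q=(|A|-h+1)(|B|-h+1),\qquad d=\lceil Q/h\rceil .
$$
Then $1\le d\le p$ and $h(d-1)<Q\le hd$. Let $M$ be the matrix over $\mathbb F_p[t]$ with entries
$$
(b+ta)^i\,a^j .
$$
Its rows are indexed by $(a,b)\in A\times B$, and its $hd$ columns by the pairs $(i,j)$ with $0\le i<d$ and $0\le j<h$. Steps 1 and 2 show that the columns are linearly independent over $\mathbb F_p(t)$.

**Step 1: a dependence would produce multiple roots.** Suppose the columns are dependent. Clearing denominators gives a nonzero polynomial
$$
F(t,u,v)=\sum_{i<d,\ j<h}c_{ij}(t)\,u^iv^j
$$
with $F(t,b+ta,a)=0$ in $\mathbb F_p[t]$ for all $(a,b)\in A\times B$. By the factor theorem over the integral domain $\mathbb F_p[t]$, the product $\prod_{b\in B}(u-ta-b)$ divides $F(t,u,a)$ for each $a\in A$.

Let $H$ be the sum of the terms of $F$ of highest total degree in $(t,u)$. Then $H(t,u,a)$ is either zero or the highest-degree part of $F(t,u,a)$. In both cases it is divisible by $(u-ta)^{|B|}$.

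Put $G(u,v)=H(1,u,v)$. This is nonzero because $H$ is homogeneous in $(t,u)$. It satisfies $\deg_uG<d$, $\deg_vG<h$, and
$$
(u-a)^{|B|}\ \text{ divides }\ G(u,a)\qquad\text{for every }a\in A.
\tag{2}
$$

**Step 2: a Wronskian rules this out.** Regard $G$ as a polynomial in $v$. Its coefficients span a subspace of $\mathbb F_p[u]$ of some dimension $s$ with $1\le s\le h$. Choose a basis of monic polynomials $f_1,\dots,f_s$ of degrees $d_1<\dots<d_s<d$. Then
$$
G(u,v)=f_1(u)g_1(v)+\dots+f_s(u)g_s(v),
$$
where each $g_\nu$ is nonzero and has degree less than $h$. Consider the Wronskian
$$
\Phi(u)=\det\bigl(f_\nu^{(m)}(u)\bigr)_{0\le m<s,\ 1\le\nu\le s}.
$$
Its coefficient in degree $\sum_\nu d_\nu-\binom s2$ is the Vandermonde determinant
$$
\det\bigl(d_\nu(d_\nu-1)\cdots(d_\nu-m+1)\bigr)_{m,\nu}=\prod_{\mu<\nu}(d_\nu-d_\mu).
$$
This is nonzero in $\mathbb F_p$, because $d\le p$. Thus $\Phi\ne0$, and $\deg\Phi\le h(d-1)<Q$.

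At least $|A|-h+1$ elements $a\in A$ satisfy $g_1(a)\ne0$. For such an $a$, replacing $f_1$ by $G(u,a)$ multiplies $\Phi$ by the nonzero constant $g_1(a)$. By (2), it also makes the first column divisible by $(u-a)^{|B|-h+1}$, since at most $h-1$ derivatives are taken. So $\Phi$ has at least $Q$ roots, counted with multiplicity. This is a contradiction.

**Step 3: counting the roots of a minor.** Since the columns of $M$ are independent, some $hd$ rows have a nonzero determinant $\Delta(t)$. Keep the corresponding points of $A\times B$ and delete the others. The number deleted is at most
$$
|A||B|-Q\le(h-1)(|A|+|B|).
$$
Adding the degrees of the columns, and using $hd\le|A||B|$, gives
$$
\deg\Delta\le h\binom d2\le\frac{|A|^2|B|^2}{2h}.
\tag{3}
$$

Fix $\lambda\in\mathbb F_p$ and put $\tau=t-\lambda$. Suppose that the line $b+\lambda a=c$ contains $k>h$ remaining points. Their first coordinates $a_1,\dots,a_k$ are distinct, and their rows are obtained by putting $a=a_1,\dots,a_k$ in
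$$
\bigl((c+\tau a)^i\,a^j\bigr)_{i,j}.
$$
In every entry, the coefficient of $\tau^n$ is a polynomial in $a$ of degree less than $h+n$.

By Lagrange interpolation, for $h<m\le k$ there are constants $\theta_{ml}\in\mathbb F_p$ such that
$$
\varphi(a_m)=\sum_{l<m}\theta_{ml}\,\varphi(a_l)\qquad\text{for every polynomial }\varphi\text{ of degree less than }m-1.
$$
For $m=k,k-1,\dots,h+1$ in turn, subtract this combination of the first $m-1$ of these rows from the $m$th. This leaves $\Delta$ unchanged and removes the coefficient of $\tau^n$ whenever $h+n\le m-1$. The $m$th row thus becomes divisible by $\tau^{m-h}$. In total, the rows of this line supply
$$
1+2+\dots+(k-h)\ge\tfrac12(k-h)^2
$$
factors of $\tau$.

For fixed $\lambda$, different values of $c$ involve disjoint sets of rows. Hence $\Delta$ vanishes at $t=\lambda$ to order at least $\frac12\sum_c(k(\lambda,c)-h)_+^2$. Summing over $\lambda$ and comparing with (3) proves the proposition. ∎

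## 3. Proof of Theorem 1

Define
$$
r_{\mathcal Y,\mathcal Z}(\lambda)=\#\{(y,y',z)\in\mathcal Y^2\times\mathcal Z:\ z(y-y')=\lambda\}.
$$
We first prove (1).

**Lemma 3.** *If $Y\ge Z$ and $Y\sqrt Z\le p$, then*
$$
\sum_{\lambda\in\mathbb F_p}r_{\mathcal Y,\mathcal Z}(\lambda)^2\le9\,Y^3Z^{3/2}.
$$

*Proof.* Write $r=r_{\mathcal Y,\mathcal Z}$. Apply Proposition 2 with
$$
A=\{1/z:z\in\mathcal Z\},\qquad B=\mathcal Y,\qquad h=\lceil\sqrt Z\,\rceil.
$$
Its hypotheses hold because $h\le Z\le Y$ and $YZ\le p\sqrt Z\le hp$. Put $\rho(\lambda)=\sum_{c\in\mathcal Y}(k(\lambda,c)-h)_+$. By Cauchy–Schwarz and the proposition,
$$
\sum_\lambda\rho(\lambda)^2\le Y\cdot\frac{Y^2Z^2}{h}\le Y^3Z^{3/2}.
$$

Now $r(\lambda)$ counts the points $(a,b)\in A\times B$ with $b+\lambda a\in\mathcal Y$. At most $2(h-1)Y$ of these were deleted, and at most $hY+\rho(\lambda)$ remain. Since $3h-2\le3\sqrt Z+1\le4\sqrt Z$, we obtain
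$$
r(\lambda)\le4Y\sqrt Z+\rho(\lambda).
$$
Multiply by $r(\lambda)$ and sum over $\lambda$. Using $\sum_\lambda r(\lambda)=Y^2Z$ and $r\rho\le\frac12(r^2+\rho^2)$, we get
$$
\sum_\lambda r(\lambda)^2\le4Y^3Z^{3/2}+\frac12\sum_\lambda r(\lambda)^2+\frac12Y^3Z^{3/2}.
$$
Rearranging proves the lemma. ∎

*Proof of Theorem 1.* For all $f,g:\mathbb F_p\to\mathbb C$, Cauchy–Schwarz and orthogonality give
$$
\Bigl|\sum_{u,v}f(u)g(v)e_p(uv)\Bigr|^2
\le\sum_u|f(u)|^2\cdot\sum_u\Bigl|\sum_vg(v)e_p(uv)\Bigr|^2
=p\sum_u|f(u)|^2\sum_v|g(v)|^2.
\tag{4}
$$

Suppose first that $Y\sqrt Z>p$. Applying (4) for each fixed $z$ gives $|S|\le Z\sqrt{pXY}$. Hence
$$
|S|^4\le p^2X^2Y^2Z^4\le pX^2Y^3Z^{9/2}\le pX^3Y^3Z^{7/2}.
$$

Now suppose that $Y\sqrt Z\le p$. By Cauchy–Schwarz,
$$
|S|^2\le XZ\sum_{x\in\mathcal X}\sum_{z\in\mathcal Z}\Bigl|\sum_{y\in\mathcal Y}\beta_ye_p(xyz)\Bigr|^2
=XZ\sum_{x\in\mathcal X}\sum_{\lambda\in\mathbb F_p}g(\lambda)e_p(x\lambda),
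$$
where $g(\lambda)=\sum_{z(y-y')=\lambda}\beta_y\overline{\beta_{y'}}$. Since $|g(\lambda)|\le r_{\mathcal Y,\mathcal Z}(\lambda)$, inequality (4) and Lemma 3 give
$$
|S|^4\le X^2Z^2\cdot pX\cdot9Y^3Z^{3/2}=9\,pX^3Y^3Z^{7/2}.
$$
In both cases, taking fourth roots proves the theorem. ∎

## 4. The quadrilinear bound

Lemma 3 also gives the quadrilinear companion [12, Theorem 1.2], by the same reduction as in that paper.

**Corollary 4.** *Let $\mathcal W,\mathcal X,\mathcal Y,\mathcal Z\subseteq\mathbb F_p^*$ have sizes $p^{2/3}\ge W\ge X\ge Y\ge Z\ge1$. For weights of modulus at most $1$ on these sets, the sum*
$$
S_4=\sum_{w,x,y,z}\alpha_w\beta_x\gamma_y\delta_z\,e_p(wxyz)
$$
*satisfies $|S_4|\le\sqrt3\;p^{1/8}(WX)^{7/8}(YZ)^{15/16}$.*

*Proof.* Put $K(\xi)=\sum_{w,x}\alpha_w\beta_xe_p(\xi wx)$. Two applications of Cauchy–Schwarz give
$$
|K(\xi)|^4\le\Bigl(W\sum_{x,x'}\Bigl|\sum_we_p\bigl(\xi w(x-x')\bigr)\Bigr|\Bigr)^2
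\le W^2X^2\sum_{w,w',x,x'}e_p\bigl(\xi(w-w')(x-x')\bigr).
$$
By Hölder's inequality,
$$
|S_4|^4\le(YZ)^3\sum_{y,z}|K(yz)|^4
\le(WX)^2(YZ)^3\sum_{\lambda,\mu}r_{\mathcal W,\mathcal Y}(\lambda)\,r_{\mathcal X,\mathcal Z}(\mu)\,e_p(\lambda\mu).
$$
Since $X\sqrt Z\le W\sqrt Y\le p$, Lemma 3 applies to both pairs of sets. By (4), the last sum is at most $9p^{1/2}(WX)^{3/2}(YZ)^{3/4}$. Taking fourth roots finishes the proof. ∎

Theorems 1.3 and 1.4 of [12] concern different sums, whose weights depend on several variables, and are not treated here.
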